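# Asymptotic periodicity for the NLS and KdV equations on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that small time-periodic Dirichlet data, under a nonresonance condition, produce an asymptotically periodic solution on the half-line. This holds for the focusing and defocusing NLS equations and for the undamped KdV wavemaker problem. The unknown boundary values, and the solution on every bounded interval, converge at the rate $t^{-3/2}$ to periodic limits independent of the initial data. For defocusing NLS we also prove a large-data result for single-exponential boundary data.

## 1. Introduction

For $x>0$, $t>0$ consider

$$iq_t+q_{xx}-2\lambda|q|^2q=0,\quad \lambda=\pm1,\tag{NLS}$$

$$q_t+q_x+6qq_x+q_{xxx}=0,\quad q\ \text{real},\tag{KdV}$$

and put $g_j(t)=\partial_x^jq(0,t)$. Only $g_0$ can be prescribed, but the unified method also needs $g_1$, and $g_2$ for KdV. Fokas and Lenells [1] characterize these by nonlinear integral equations and single out periodic $g_0$ as the case where this matters most. The basic question is:

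> If $g_0$ is periodic, do the unknown boundary values and the solution become periodic as $t\to\infty$?

**Known results for NLS.** For $g_0=\epsilon\sin t$, Lenells and Fokas [2] verified asymptotic periodicity through order $\epsilon^3$ of perturbation theory. In [3] they computed the limit to all orders, assuming that it exists. For $g_0\sim\alpha e^{i\omega t}$, the asymptotics in [4] and the classification in [6] assume the form of $g_1$; numerical evidence is in [5]. Particular solutions with such boundary values have been constructed, for example in [7]. Decaying Dirichlet data are treated in [8]. The 2026 survey [9] lists the periodic problem as open.

**Known results for KdV.** Eventual periodicity was observed in wave tanks [10]. It has been proved with added damping [11] and for the linear equation [12, 13]. Bona and Lenells [13] verified it through order $\epsilon^2$ for $g_0=\epsilon\sin\omega t$.

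We answer the question for the full nonlinear equations, with no assumption on the unknown boundary values.

Let $f\in C^\infty(\mathbb R)$ satisfy

$$f(t+\tau)=e^{i\beta}f(t),\tag{1}$$

so that $f=\sum_{\nu\in\Lambda}f_\nu e^{i\nu t}$ with $\Lambda=(\beta+2\pi\mathbb Z)/\tau$. Assume one of the following.

- **(N)** The equation is NLS and $0\notin\Lambda$.
- **(R)** The equation is NLS, $\beta=0$, $f_0=0$, and $f_\nu\ne0$ for some $\nu<0$.
- **(K)** The equation is KdV, $\beta=0$, the data are real, and $2/(3\sqrt3)\notin\Lambda$.

Case (R) contains every nonzero real periodic function of mean zero. Let $\phi$ be a Schwartz function on $[0,\infty)$ with $\phi(0)=f(0)$, and prescribe

$$q(x,0)=\epsilon\phi(x),\qquad q(0,t)=\epsilon f(t).$$

There is a unique global solution in $C_tH^2_x\cap C^1_tL^2_x$ for NLS [14], and in $C_tH^3_x\cap C^1_tL^2_x$ for KdV [15].

**Theorem 1.** *There are $\epsilon_0,C>0$, depending on $f$ and $\phi$, such that the following hold for $0<\epsilon<\epsilon_0$.*

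*(a) There are continuous functions $g_j^*$ satisfying (1) such that*
$$|\partial_x^jq(0,t)-g_j^*(t)|\le C\epsilon\,t^{-3/2},$$
*with $j=1$ for NLS and $j=1,2$ for KdV.*

*(b) There is a distributional solution $q^*$ on $x>0$, satisfying (1) in $t$, such that for every $L$*
$$\|q(\cdot,t)-q^*(\cdot,t)\|_{L^r(0,L)}=O(t^{-3/2}),\qquad t\to\infty.$$
*Here $r=\infty$ for KdV, and $r<\infty$ is arbitrary for NLS.*

*The limits $g_j^*$ and $q^*$ do not depend on $\phi$.*

The second theorem needs no smallness. It covers the whole plane-wave branch of the classification in [6].

**Theorem 2.** *Let $\lambda=1$, $\alpha>0$ and $\omega\le-3\alpha^2$. Every solution $q\in C^\infty([0,\infty);\mathcal S[0,\infty))$ of NLS with $q(0,t)=\alpha e^{i\omega t}$ satisfies*
$$\int_0^\infty\Big|q_x(0,t)-i\alpha\sqrt{-\omega-2\alpha^2}\,e^{i\omega t}\Big|^2dt<\infty .$$

General periodic data of large amplitude, and data outside (N), (R), (K), are not treated here.

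**Method.** The Weyl function at $x=0$ obeys a Riccati equation in $t$. We construct a periodic solution by cancelling poles, which turns the formal scheme of [3] into a contraction. Although the mass of $q$ may grow without bound, the Weyl function stays close to this periodic solution in the sector where the global relation acts. A Möbius normal form removes the slowly decaying nonlinear terms there.

We also use $\bar\partial$-extensions in the spirit of [18], and the $A$-function of Simon and Gesztesy [16]. Theorem 2 uses a sum rule in the spirit of Killip and Simon [19].

**Notation.** We write $\langle k\rangle=1+|k|$ and $g^\#(k)=\overline{g(\bar k)}$. In §§2–5, implicit constants depend only on $f$ and $\phi$ unless stated otherwise.

## 2. The Riccati equation

The Lax pair is $\psi_x=U\psi$, $\psi_t=V\psi$. For NLS,

$$U=\begin{pmatrix}-ik&q\\ \lambda\bar q&ik\end{pmatrix},\qquad V=\begin{pmatrix}-2ik^2-i\lambda|q|^2&2kq+iq_x\\ \lambda(2k\bar q-i\bar q_x)&2ik^2+i\lambda|q|^2\end{pmatrix}.$$

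For KdV, with $\zeta=4k^2-1-2q$,

$$U=\begin{pmatrix}-ik&-q\\ 1&ik\end{pmatrix},\qquad V=\begin{pmatrix}-q_x-ik\zeta&q_{xx}-2ikq_x-\zeta q\\ \zeta&q_x+ik\zeta\end{pmatrix}.$$

Here $\psi=(\varphi_x-ik\varphi,\varphi)$ with $-\varphi_{xx}-q\varphi=k^2\varphi$.

Evaluate $V$ at $x=0$ and put $\gamma=-V_{21}$. Then $m=\psi_1/\psi_2$ satisfies

$$\dot m=R(m):=V_{12}+2V_{11}m+\gamma m^2.\tag{2}$$

When $q=0$ this is $\dot m=p(k)m$. The polynomial $p$ has degree $d$ and a critical point $k_*$:

| | $p(k)$ | $d$ | $k_*$ | $s_0(\kappa):=p(k_*+\kappa)-p(k_*)$ |
|---|---|---|---|---|
| NLS | $-4ik^2$ | 2 | $0$ | $-4i\kappa^2$ |
| KdV | $-2ik(4k^2-1)$ | 3 | $12^{-1/2}$ | $-8i\kappa^2(\kappa+3k_*)$ |

Conditions (N) and (K) say that $p(k_*)\notin i\Lambda$.

Define the sectors

$$S=\{-\tfrac{\pi}{12}<\arg\kappa<\tfrac{7\pi}{12}\},\quad \Sigma=\{|\arg\sigma|<\tfrac{5\pi}8\},\quad \Sigma'=\{|\arg\sigma|<\tfrac{31\pi}{48}\},$$

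and let $\Omega=k_*-r_0e^{i\pi/4}+S$. In cases (N) and (K), $r_0$ is a small constant. In case (R) it is a small constant times $\epsilon$.

**Lemma 3.** *Let $\sigma\in\Sigma'$ and $0\le r_0\le c\min(1,|\sigma|^{1/2})$, with $c$ small. Then $s_0(k-k_*)=\sigma$ has exactly one root in $\Omega$, and*
$$|s_0(k-k_*)-\sigma|\gtrsim|s_0(k-k_*)|+|\sigma|\quad\text{on }\partial\Omega.$$
*For KdV the root satisfies $\operatorname{Re}k\gtrsim\langle k\rangle$.*

*Proof.* The table shows that $\arg s_0\in[2\pi/3,4\pi/3]$ modulo $2\pi$ on $\partial S$. This gives the inequality for $r_0=0$. The number of roots is therefore independent of $\sigma$, and letting $\sigma\to+\infty$ shows that it is one.

A shift by $r_0$ changes $s_0$ by $O(r_0|\kappa|\langle\kappa\rangle^{d-2}+r_0^2)$. This is small compared with $|s_0|+|\sigma|$, so Rouché's theorem applies.

For KdV, let $\kappa\in S$ with $\operatorname{Re}\kappa\le-k_*/2$. Then $\arg\kappa>\pi/2$ and $\arg(\kappa+3k_*)>\pi/6$, so $s_0(\kappa)\notin\Sigma'$. Large roots have $\arg k=\frac13(\arg\sigma+\frac\pi2)+o(1)$. These two facts give the last claim. ∎

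Let $m_0(k)$ be the ratio $\psi_1/\psi_2$ at $x=0$ for the Jost solution of $\psi_x=U\psi$ at $t=0$. For small $\epsilon$, the Neumann series and integration by parts give these standard facts:

- $m_0$ is holomorphic for $\operatorname{Im}k>0$ and smooth up to $\mathbb R$.
- It has a termwise differentiable expansion in $1/k$ with leading term $\pm g_0(0)/(2ik)$. The sign is $+$ for NLS and $-$ for KdV.
- Each derivative, coefficient and remainder carries a factor $\epsilon$.

Write $m_0=\sum_{j=1}^{12}\mu_j(k+1)^{-j}+\varrho$, where $\varrho$ and its derivatives are $O(\epsilon\langle k\rangle^{-12})$ on $[-\frac12,\infty)$. Extend $\varrho$ to $k=x+iy$, $y<0$, as $\sum_{l\le4}\varrho^{(l)}(x)(iy)^l/l!$ times a smooth cutoff in $y$. On $\Omega$ we obtain

$$m_0=\pm\frac{g_0(0)}{2i(k+1)}+O(\epsilon\langle k\rangle^{-2}),\quad|\nabla m_0|\lesssim\epsilon,\quad|\bar\partial m_0|\lesssim\epsilon|\operatorname{Im}k|^4\langle k\rangle^{-12}.\tag{3}$$

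From now on $\psi(t,k)$ solves $\dot\psi=V\psi$ with $\psi(0)=(m_0,1)$, and $m=\psi_1/\psi_2$. We use the global relation in the following form (compare [20]).

**Lemma 4.** *For $\operatorname{Im}k>0$, $m(t,k)$ is the Weyl function of $q(\cdot,t)$. For each $T$, we have $|\psi_1|\le|\psi_2|$ on $[0,T]$ when $\operatorname{Im}k$ is large.*

*Proof.* The identity $U_t-V_x+[U,V]=0$ holds in $C_tL^2_x$. Hence the initial Jost solution extends to a joint solution of the Lax pair. Since $V$ is bounded in $x$, this solution decays exponentially as $x\to\infty$ at each time. For large $\operatorname{Im}k$, the form of $U$ gives $\partial_x(|\psi_1|^2-|\psi_2|^2)\ge0$, which proves the inequality. ∎

## 3. The periodic solution

A star on $V$, $R$ or $\gamma$ means that the unknown boundary values are replaced by $g_j^*$.

For $\nu\in\Lambda$, let $k_\nu$ be the root of $p(k)=i\nu$ given by Lemma 3. In case (R) we exclude $\nu=0$. For NLS, $k_\nu=\frac12\sqrt{-\nu}$ if $\nu<0$ and $k_\nu=\frac i2\sqrt\nu$ if $\nu>0$, and we put

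$$m^{(1)}=\epsilon\sum\frac{f_\nu e^{i\nu t}}{2i(k+k_\nu)},\quad g^{(1)}=\epsilon\sum2ik_\nu f_\nu e^{i\nu t},\quad \Pi(k)=-4i\lambda\sum_{\nu<0}\frac{k_\nu|f_\nu|^2}{k+k_\nu}.$$

We use the norms $\|Y\|_j=\sum_\nu\sup_\Omega\langle k\rangle^j|Y_\nu|$ on Fourier series in $t$ whose coefficients are holomorphic in $\Omega$ and continuous on its closure.

**Proposition 5.** *For small $\epsilon$, the equation $\dot m^*=R^*(m^*)$ has a solution $(g_j^*,m^*)$ satisfying (1), holomorphic in $k\in\Omega$, with*
$$\|g_j^*\|_0+\Big\|m^*\mp\frac{g_0}{2i(k+1)}\Big\|_2\lesssim\epsilon.$$
*The function $a=\partial_mR^*(m^*)$ is $\tau$-periodic and $\|a-p\|_0\lesssim\epsilon$. Let $P(k)$ be its mean. In case (R) we also have*
$$\|m^*-m^{(1)}\|_2+\|a-p\|_0\lesssim\epsilon^2,\qquad\|g_1^*-g^{(1)}\|_0+\sup_\Omega|P-p-\epsilon^2\Pi|\lesssim\epsilon^3.\tag{4}$$

*Proof.* We write the equation as $\dot Y=pY+H+\mathcal N$.

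For NLS, put $m^*=m^{(1)}+Y$ and $g_1^*=g^{(1)}+\tilde g$. Then
$$H=i\tilde g,\qquad\mathcal N=-2i\lambda|g_0|^2m^*+\gamma^*m^{*2}.$$

For KdV, put $m^*=-g_0/(2ik)+Y$, noting that $0\notin\overline\Omega$. Then
$$H=g_2^*-2ikg_1^*,\qquad\mathcal N=\frac{\dot g_0}{2ik}+4ikg_0Y-2g_1^*m^*-\zeta m^{*2}.$$

Given $\mathcal N$, determine $H$ and $Y$ by
$$H_\nu(k_\nu)=-\mathcal N_\nu(k_\nu),\qquad Y_\nu=\frac{H_\nu+\mathcal N_\nu}{i\nu-p}.$$
For KdV the $g_j^*$ must be real, so we pair the condition at $\nu$ with the conjugate of the condition at $-\nu$. This $2\times2$ system has determinant $2i(k_\nu+\overline{k_{-\nu}})$. By Lemma 3 its inverse is bounded uniformly in $\nu$.

Lemma 3 also gives $|i\nu-p|\gtrsim\langle k\rangle^d$ on $\partial\Omega$. Apply the maximum principle to $(k+1)^2Y_\nu$. It follows that $\|Y\|_2$, and the norms of the coefficients of $H$, are $O(\|\mathcal N\|_0)$.

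In cases (N) and (K), $\mathcal N$ has norm $O(\epsilon)$ at the origin and Lipschitz constant $O(\epsilon)$ on a ball of radius $C\epsilon$. The contraction principle gives the solution. The bound on $a$ follows from
$$a-p=-2i\lambda|g_0|^2+2\gamma^*m^*\ \ \text{(NLS)},\qquad a-p=-2g_1^*+(2+4g_0)m^*-8k^2Y\ \ \text{(KdV)}.$$

In case (R) the zero mode needs a different divisor. At $Y=\tilde g=0$, the mean of $a-p$ is
$$-2i\lambda\epsilon^2\sum|f_\nu|^2\Big(1-\frac{k-\bar k_\nu}{k+k_\nu}\Big)=\epsilon^2\Pi(k).$$
By hypothesis $\Pi(0)\in i\mathbb R\setminus\{0\}$. For $\nu=0$, replace $p$ by $p_0=p+\epsilon^2\Pi$ and $\mathcal N_0$ by $\mathcal N_0'=\mathcal N_0-\epsilon^2\Pi Y_0$.

By Lemma 3 with $\sigma=-\epsilon^2\Pi(0)$ and Rouché's theorem, $p_0$ has exactly one root $k_0=O(\epsilon)$ in $\Omega$, and $|p_0|\gtrsim|k|^2+\epsilon^2$ on $\partial\Omega$. The zero mode is therefore solved with
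$$\epsilon^2\|Y_0\|_2+|\tilde g_0|\lesssim\|\mathcal N_0'\|_0.$$

Use the norm $|\!|\!|(Y,\tilde g)|\!|\!|=\epsilon\|Y_0\|_2+\|Y-Y_0\|_2+\|\tilde g\|_0$, on a ball of radius $C\epsilon^3$. There $a-p=O(\epsilon^2)$, with mean $\epsilon^2\Pi+O(\epsilon^3)$. Since $d\mathcal N=(a-p)\,dY+i\lambda m^{*2}\,\overline{d\tilde g}$, we get
$$\|d\mathcal N\|_0\lesssim\epsilon\,|\!|\!|(dY,d\tilde g)|\!|\!|,\qquad\|d\mathcal N_0'\|_0\lesssim\epsilon^2|\!|\!|(dY,d\tilde g)|\!|\!|.$$
So the iteration has Lipschitz constant $O(\epsilon)$.

At the origin, $\|\mathcal N\|_0\lesssim\epsilon^3$ and $|\mathcal N_0(k)-\mathcal N_0(k_0)|\lesssim\epsilon^3\min(1,|k|+\epsilon)$. The image of the origin thus has $\|Y_0\|_2\lesssim\epsilon^2$, and total norm $O(\epsilon^3)$. The contraction principle gives the solution and (4). ∎

The construction does not involve $\phi$.

## 4. A normal form at the critical point

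### The Floquet variable

The vector $e^{-\frac12\int_0^ta}(m^*,1)$ solves the starred linear system. For real $k$, that system conserves $|\psi_2|^2(1-\lambda|m^*|^2)$ for NLS and $|\psi_2|^2(k+\operatorname{Im}m^*)$ for KdV. The second factors are periodic and nonzero. Hence **$P$ is purely imaginary on $\Omega\cap\mathbb R$.**

Cauchy's estimates, with (4) in case (R), give $P'-p'=O(\epsilon r_0)$ and $P''-p''=O(\epsilon)$ on $k_*-\frac12r_0e^{i\pi/4}+S$. So $P$ has a real critical point $k_c=k_*+O(\epsilon r_0)$. Put

$$P_c=P(k_c)\in i\mathbb R,\qquad\kappa=k-k_c,\qquad s=P-P_c,\qquad\rho=\min(1,|\kappa|).$$

Integrating twice gives $s=s_0(\kappa)(1+O(\epsilon))$ for $\kappa\in\overline S$. In particular $|s|\asymp|\kappa|^2\langle k\rangle^{d-2}$.

By Lemma 3 and Rouché's theorem, $s$ has a holomorphic inverse $K:\Sigma'\to k_c+S$. For KdV, $\operatorname{Re}K\gtrsim\langle K\rangle$ on $\overline\Sigma$. The map $K$ sends the negative imaginary axis onto $(k_c,\infty)$. Define

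$$D=K(\overline\Sigma),\qquad\Gamma=K(\partial\Sigma),\qquad D^\pm=D\cap\{\pm\operatorname{Im}k\ge0\}.$$

Thus $D^+$ corresponds to $-\frac\pi2\le\arg s\le\frac{5\pi}8$. We have

$$\operatorname{Re}s\le-c|s|\ \text{ on }\Gamma,\qquad\operatorname{Re}s\le-c(\operatorname{Im}k)^2\ \text{ on }D^-.\tag{5}$$

For the second bound, let $\vartheta=-\frac\pi2-\arg s$. Cauchy's estimate $|K'|\lesssim|\kappa|/|s|$ gives $|\operatorname{Im}k|\lesssim\vartheta|\kappa|$, while $-\operatorname{Re}s\gtrsim\vartheta|\kappa|^2$.

### The change of unknown

Let $\delta_j=g_j-g_j^*$, and write $\delta=\delta_1$ for NLS and $\delta=(\delta_1,\delta_2)$ for KdV. Then $R-R^*=h+\ell$, where

$$h=i\delta,\quad\ell=i\lambda\bar\delta m^2\ \ \text{(NLS)},\qquad h=\delta_2-2ik\delta_1,\quad\ell=-2\delta_1m\ \ \text{(KdV)}.$$

The function $\chi=\big(1-\kappa^3/(\kappa+1)^3\big)^3$ satisfies $\chi=O(\langle k\rangle^{-3})$ and $1-\chi=O(\rho^3)$. Define $E$ and $n$ by

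$$E=\exp\Big(\chi\int_0^t(a-P)\Big),\qquad\dot n+P_cn=\chi\gamma^*E,\qquad n(t+\tau)=e^{-i\beta}n(t).$$

The equation for $n$ is solved by Fourier series, with divisors $P_c-i\nu$. These are bounded away from zero, except for $\nu=0$ in case (R). There $|P_c|\asymp\epsilon^2$. However, $g_0$ and $g^{(1)}$ have mean zero, so by (4) the mean of $\gamma^*E$ is $O(\epsilon^3\langle k\rangle)$. In every case, therefore,

$$|E-1|\lesssim\epsilon\langle k\rangle^{-3},\qquad|n|\lesssim\epsilon\langle k\rangle^{-1}.$$

For $\kappa\in\overline S$ with $|\kappa|\le1$, Cauchy's estimates and (4) give $|\partial_km^*|+|\partial_kE|\lesssim\epsilon$ and $|\partial_kn|\lesssim1$.

Set
$$v=\frac{m-m^*}E,\qquad z=\frac v{1+nv},\qquad b=(1-\chi)(a-P),\qquad e=(1-\chi)\gamma^*E-(s+b)n.$$
Then $\dot v=(P+b)v+\gamma^*Ev^2+(h+\ell)/E$. Differentiating $1/z=1/v+n$ gives

$$\dot z=Pz+h+F,\qquad F=bz+ez^2+\frac{(h+\ell)(1-nz)^2}E-h.\tag{6}$$

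Substitute $m=m^*+Ez/(1-nz)$ in $\ell$. This gives
$$F=bz+ez^2+c_0+c_1z+c_2z^2,$$
with coefficients holomorphic in $k$ and

$$|b|\lesssim\epsilon\rho^3,\quad|e|\lesssim\epsilon\rho^2\langle k\rangle^2,\quad|c_0|\lesssim\epsilon|\delta|\langle k\rangle^{-1},\quad|c_1|+|c_2|\lesssim|\delta|.\tag{7}$$

For $|\kappa|\le1$ we also have $|\partial_kc_0|\lesssim\epsilon|\delta|$ and $|\partial_kc_1|+|\partial_kc_2|\lesssim|\delta|$. So every term of $F$ either contains $\delta$ or vanishes at least to second order at $k_c$. Finally, (3) and Proposition 5 give

$$|z(0,k)|\lesssim\epsilon\langle k\rangle^{-2},\qquad|z(0,k)-z(0,k_c)|\lesssim\epsilon\rho.\tag{8}$$

## 5. Proof of Theorem 1(a)

Let $w(t)=t^{-1/2}(1+t)^{-1}$. A subscript $c$ denotes the value at $k_c$. Let $\epsilon\le\eta\ll1$, and suppose that on $(0,T]$

$$|\delta(t)|\le\eta w(t),\qquad|z_c(t)|\le\eta\langle t\rangle^{-1/2}.\tag{9}$$

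We show that (9) then holds with $C(\epsilon+\eta^2)$ in place of $\eta$, where $C$ is independent of $T$ and $\eta$.

This suffices. Take $\eta=M\epsilon$ with $M$ large and then $\epsilon$ small. Since $\delta$ is continuous, (9) holds for small $T$. By continuity it then holds for all $T$.

### Step 1. Estimates on $\Gamma$

We claim that for $k\in\Gamma$ and $t\le T$,

$$|z|\lesssim\eta\langle k\rangle^{-1/2},\qquad|z|\lesssim\frac{\eta\,\langle k\rangle^{d-2}\,t^{-1/2}}{1+|s|(1+t)},\qquad|z-z_c|\lesssim\eta\rho,\tag{10}$$

$$|F|\lesssim\eta^2w\,\langle k\rangle^{-1/2},\qquad|F-F_c|\lesssim\eta^2w\,\rho.\tag{11}$$

First, (10) implies (11) by (7). For $|\kappa|\le1$, use $\rho^2|z|\lesssim\eta w$ and $\rho|z|^2\lesssim\eta^2w$. For $|\kappa|\ge1$, use $\langle k\rangle^2|z|\lesssim\eta w$.

At $k_c$ the claim follows from (9). Fix $k\ne k_c$. The weaker bounds
$$|F|\le\eta w,\qquad|F-F_c|\le\eta w\rho$$
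hold for small $t$, because $w(0+)=\infty$, and (11) improves them. So it is enough to derive (10) from these weaker bounds.

For $|\kappa|\ge1$, use Duhamel's formula with (5), (8), the bound $|h+F|\lesssim\eta w\langle k\rangle^{d-2}$, and
$$\int_0^te^{-c|s|(t-t')}w(t')\,dt'\lesssim\min\big(|s|^{-1}w(t),|s|^{-1/2}\big).$$

For $|\kappa|\le1$ we have $|s|\asymp\rho^2$, and
$$\partial_t(z-z_c)=P(z-z_c)+sz_c+O(\eta\rho w).$$
Since $\int_0^te^{-c\rho^2(t-t')}t'^{-1/2}dt'\lesssim\rho^{-1}$, we get $|z-z_c|\lesssim\eta\rho$. This proves (10), except for the middle bound when $t\ge\rho^{-2}$. For that, restart (6) at time $\rho^{-2}$:
$$|z(t)|\lesssim\eta\rho e^{-c\rho^2t}+\eta\int_{\rho^{-2}}^te^{-c\rho^2(t-t')}t'^{-3/2}dt'\lesssim\eta\rho^{-2}t^{-3/2}.$$

### Step 2. There are no poles in $D$

We prove that

$$|z|\lesssim\langle k\rangle\ \text{ on }D,\qquad|\bar\partial z|\lesssim e^{t\operatorname{Re}s}|\bar\partial m_0|\ \text{ on }D^-.\tag{12}$$

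Put $Z=e^{\frac12\int_0^ta}\psi_2(1+nv)$. Both $Z$ and $Zz$ are linear in $\psi$, so they have no poles. Directly from the Lax equation,

$$\partial_t\log\big(e^{\frac12\int_0^ta}\psi_2\big)=-\gamma^*(m-m^*)+O\big(|\delta|(1+|m|)\big).\tag{13}$$

*On $\Gamma$.* Equation (13) and the equations for $n$ and $v$ give $\dot Z/Z=-ez+O(|\delta|)$. This is $O(\eta w)$ by (10), so $Z=1+O(\eta)$.

*On $D^-$.* Here $\bar k\in\Omega$, and conjugation gives a second Floquet solution. Let
$$\mathcal M=\begin{pmatrix}1&m^*\\ \lambda m^{*\#}&1\end{pmatrix}\ \text{(NLS)},\qquad\mathcal M=\begin{pmatrix}m^{*\#}-2ik&m^*\\1&1\end{pmatrix}\ \text{(KdV)}.$$
Its columns, multiplied by $e^{-\frac12\int a^\#}$ and $e^{-\frac12\int a}$ respectively, solve the starred system. In both cases $\mathcal M^{-1}(V-V^*)\mathcal M=O(|\delta|)$. Hence $\xi=e^{\frac12\int_0^ta}\mathcal M^{-1}\psi$ satisfies
$$\dot\xi=\operatorname{diag}\big(\tfrac12(a-a^\#),0\big)\xi+O(|\delta|)\xi,\qquad\xi(0)=(0,1)+O(\epsilon).$$
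Since $P^\#=-P$ and $\operatorname{Re}P\le0$, the diagonal part has a bounded forward propagator. Gronwall's inequality gives $\xi=(0,1)+O(\eta)$.

It follows that $Z=1+O(\eta)$, $|z|\lesssim\eta\langle k\rangle$ and $|\psi_2|^{-2}\asymp e^{t\operatorname{Re}s}$. Since $V$ is traceless, $\partial m/\partial m_0=\psi_2^{-2}$. This proves (12) on $D^-$.

*On $D^+$.* Let $g$ be $Z-1$ or $Zz/(k+1)$, regarded as a holomorphic function of $s$. We have shown that $g=O(\eta)$ on the rays $\arg s=-\frac\pi2$ and $\arg s=\frac{5\pi}8$. The linear equation for $\psi$ gives $|g|\le C_Te^{C_T|s|}$. For $s>0$, Lemma 4 and (13) give $|g|\le C_T\exp(C_Ts^{2/3})$.

Thus $g\exp(-C_Ts^{2/3})$ is bounded on three rays, which bound two sectors of opening less than $\pi$. By Phragmén–Lindelöf it is bounded in both. So $g$ has order at most $\frac23<\frac89$ in a sector of opening $\frac{9\pi}8$. A second application gives $g=O(\eta)$ throughout. This proves (12).

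### Step 3. A Laplace representation

Let $g$ be $z(0,\cdot)$ or $F(t,\cdot)$, regarded as a function on $\overline\Sigma$. It decays on $\partial\Sigma$ by (8) and (11), and it grows at most polynomially inside by (12).

Apply the Cauchy–Pompeiu formula to $g(\sigma)e^{-\theta\sqrt\sigma}$ and let $\theta\downarrow0$. For $\operatorname{Re}s>0$ this gives $g(s)=\int_0^\infty e^{-su}\check g(u)\,du$, where
$$\check g(u)=\frac1{2\pi i}\int_{\partial\Sigma}e^{\sigma u}g\,d\sigma+\frac1\pi\iint_\Sigma e^{\sigma u}\,\bar\partial g\,dA,$$
and $\partial\Sigma$ is oriented upward. Consequently

$$z(0)+\int_0^Te^{-Pt}F\,dt=\widehat G(P):=\int_0^\infty e^{-Pt}G(t)\,dt,\tag{14}$$

$$G(t)=e^{P_ct}\check z(0;t)+\int_0^{\min(t,T)}e^{P_c(t-t')}\check F(t';t-t')\,dt'.$$

We estimate the contour integrals by (8) and (11). For $u\le1$ use the decay at infinity. For $u\ge1$ subtract the value at $\sigma=0$, which is allowed because $\int_{\partial\Sigma}e^{\sigma u}d\sigma=0$.

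The contour part of $\check z(0;u)$ is then $O(\epsilon w(u))$. That of $\check F(t';u)$ is $O(\eta^2w(t')w_1(u))$, where
$$w_1(u)=\min(u^{-5/6},u^{-3/2}),\qquad w*w_1\lesssim w.$$

For the area integrals, $|\bar\partial F|\lesssim(1+w)\langle k\rangle^3|\bar\partial z|$. Passing to the variable $k$ costs a factor $|s'|\lesssim\langle k\rangle^2$. By (3), (5) and (12), their total contribution to $G(t)$ is at most
$$C\epsilon(1+t)\iint e^{-ct(\operatorname{Im}k)^2}|\operatorname{Im}k|^4\langle k\rangle^{-7}dA\lesssim\epsilon\langle t\rangle^{-3/2}.$$
Therefore

$$|G(t)|\lesssim(\epsilon+\eta^2)\,w(t)\qquad\text{for all }t>0.\tag{15}$$

### Step 4. Recovering the boundary values

We construct $\tilde\delta$ on $(0,\infty)$ with $|\tilde\delta|\lesssim(\epsilon+\eta^2)w$, such that the corresponding $\tilde h$ satisfies

$$\int_0^\infty e^{-Pt}\tilde h(t,k)\,dt=-\widehat G(P)\qquad(k\in D,\ \operatorname{Re}P>0).\tag{16}$$

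For NLS take $\tilde\delta=iG$.

For KdV, regard $P$ as the variable and put $k_+(P)=K(P-P_c)$ and $k_-=k_+^\#$. Equation (16) and its conjugate are solved by
$$\widehat{\tilde\delta_1}=\frac{\widehat{\operatorname{Im}G}}{k_++k_-},\qquad\widehat{\tilde\delta_2}=-\widehat{\operatorname{Re}G}+i\,\frac{k_+-k_-}{k_++k_-}\,\widehat{\operatorname{Im}G}.$$
Since $\operatorname{Re}k_\pm\gtrsim\langle k_\pm\rangle$, both multipliers are bounded and holomorphic on $(P_c+\Sigma)\cap(-P_c+\Sigma)$. They are real for real $P$ and $\frac12$-Hölder at $\pm P_c$. Because $k_\pm=\frac12e^{\pm i\pi/6}P^{1/3}+O(1)$, each equals a constant plus $O(|P|^{-1/3})$ at infinity.

Invert the Laplace transform along the boundary of this region, on which $\operatorname{Re}P\le-c\operatorname{dist}(P,\{\pm P_c\})$. For large times, subtract the vertex value near each of $\pm P_c$, as in Step 3; the errors are exponentially small. Each multiplier is thus a constant plus the Laplace transform of a real kernel of size $O(w_1)$. With (15), this gives the bound on $\tilde\delta$.

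By (6), (12), (14) and (16),
$$\int_0^Te^{-Pt}(h-\tilde h)\,dt=e^{-PT}z(T)+\int_T^\infty e^{-Pt}\tilde h\,dt=O(Pe^{-PT}),\qquad P\to+\infty.$$
Separating real and imaginary parts gives the same bound for each component $u$ of $\delta-\tilde\delta$.

The entire function $\int_0^Te^{P(T-t)}u(t)\,dt$ has exponential type. It is bounded for $\operatorname{Re}P\le0$ and polynomially bounded for $P>0$. By Phragmén–Lindelöf it is a polynomial, and it tends to zero as $P\to-\infty$. Hence $\delta=\tilde\delta$ almost everywhere on $[0,T]$. This improves the first bound in (9).

Finally, add (14) and (16) and let $s\downarrow0$. With (6), this gives
$$|z_c(t)|\le\int_t^\infty|\tilde h_c|+\int_t^T|F_c|\lesssim(\epsilon+\eta^2)\langle t\rangle^{-1/2}.$$
This improves the second bound in (9) and proves Theorem 1(a). ∎

## 6. Proof of Theorem 1(b)

Constants may now depend on the solution, $L$ and $r$. For integers $j\ge0$ put
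$$\Delta(t,k)=m(t,k)-e^{-ij\beta}m(t+j\tau,k).$$
All estimates below are uniform in $j$.

### Convergence of the Weyl function

By (10), $\kappa^2z=O(t^{-3/2})$ on $\Gamma$. By (3), (5) and (12), $|\bar\partial(\kappa^2z)|\lesssim t^{-2}\langle k\rangle^{-10}$. Subtract the Cauchy transform of this derivative, which is $O(t^{-2})$, and apply Phragmén–Lindelöf. We obtain

$$|m-m^*|+|\Delta|\lesssim t^{-3/2}|k|^{-2}\qquad(k\in D,\ |k|\ge2,\ t\ge1).\tag{17}$$

For KdV, the symmetry $m(-\bar k)=\overline{m(k)}$ gives the same bound for $\Delta$ on the mirror image of $D$.

Fix a large $y_0$. The upper branch of $\Gamma$ has asymptotic direction $9\pi/16$ for NLS and $3\pi/8$ for KdV. So in the remaining part of $\{\operatorname{Im}k\ge y_0\}$,
$$\operatorname{Re}p\le-cy_0|k|^{d-1}.$$
The boundary values are bounded by part (a), so the coefficients of $R(m)-pm$ are $O(|k|^{d-1})$. The disc $|m|\le1$ is therefore invariant under (2) in this region, and
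$$\dot\Delta=\big(p+O(|k|^{d-1})\big)\Delta+O(|k|^{d-2}t^{-3/2})\qquad(t\ge1).$$
Hence $|\Delta|\lesssim t^{-3/2}|k|^{-1}$ there for $t\ge2$. For KdV, the line $\operatorname{Im}k=y_0$ meets this region in a bounded set.

For large $\operatorname{Im}k$, the Weyl function has the representation
$$m(t,k)=-\int_0^\infty e^{2ikx}A_t(x)\,dx.$$
Here $A_t$ is continuous, and bounded on $[0,L]$ in terms of $\|q(\cdot,t)\|_\infty$. For KdV see [16]. For NLS it follows by iterating $m_x=-2ikm+q-\lambda\bar qm^2$.

The Hausdorff–Young inequality on the line $\operatorname{Im}k=y_0$ now gives, for $r\ge2$ as in the theorem,

$$\|A_t-e^{-ij\beta}A_{t+j\tau}\|_{L^r(0,L)}\lesssim t^{-3/2}.\tag{18}$$

In particular, $A_t$ is bounded in $L^r(0,L)$ uniformly in $t$. It remains to show that $q$ depends on $A$ in a uniformly Lipschitz way for large $t$.

We use one elementary fact. If $g$ is supported in $[-L,L]$ and $\tilde g(k)=\int e^{2ikx}g\,dx$, then
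$$\int_{|k|>2}|\tilde g|^2\ge c_L\|g\|_2^2.\tag{19}$$
Indeed, restriction of $\tilde g$ to $[-2,2]$ is a compact operator, and $\tilde g$ is entire.

### Inversion for KdV

The Gelfand–Levitan theorem [16, 17] says that $q(x)=-2\frac d{dx}\mathcal K(x,x)$, where
$$\mathcal K(x,y)+\mathcal F(x,y)+\int_0^x\mathcal K(x,u)\mathcal F(u,y)\,du=0,\qquad\mathcal F(x,y)=-\frac12\int_{|x-y|/2}^{(x+y)/2}A.$$
Moreover, $\langle g,(1+\mathcal F)g\rangle$ is the integral of $|k^{-1}\int g(y)\sin ky\,dy|^2$ against the Dirichlet spectral measure.

On $k>0$ that measure dominates $\frac2\pi k(k+\operatorname{Im}m)\,dk$. By (17), $|m|\le\frac12$ for $k\ge2$ and large $t$. Applying (19) to the odd extension of $g$ gives $1+\mathcal F\ge c_L$ on $L^2(0,x)$ for all $x\le L$.

The kernel $\mathcal F$ and its first derivatives are bounded by $C\|A\|_\infty$. The integral equation and its derivatives in $x$ and $y$ therefore show that $A\mapsto q$ is uniformly Lipschitz in $L^\infty(0,L)$ on our family.

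### Inversion for NLS

The first row of the fundamental matrix of $\psi_x=U\psi$ at $x$ is $e^{-ikx}(1+\tilde u_1,\tilde u_2)$. Here $u_1,u_2$ are continuous functions on $[0,x]$ and $u_2(x)=q(x)$, as one sees from the Volterra series. The second row is $e^{ikx}(\lambda\tilde u_2^\#,1+\tilde u_1^\#)$.

Applied to $(m,1)$, this matrix gives the Weyl solution, which is $e^{ikx}\big((0,1)+O(1/k)\big)$ for large $\operatorname{Im}k$. Comparing Fourier supports gives
$$u_2=A+T_xu_1,\qquad u_1=\lambda T_x^*u_2,$$
where $T_xg(y)=\int_0^yA(y-u)g(u)\,du$ on $L^2(0,x)$. Hence
$$q(x)=A(x)+\lambda\big[T_xT_x^*(1-\lambda T_xT_x^*)^{-1}A\big](x).\tag{20}$$
The operator $T_x:L^2\to L^\infty$ has norm at most $\|A\|_{L^2(0,L)}$. So (20) is uniformly Lipschitz in $L^r(0,L)$, provided the inverse in it is uniformly bounded.

For $\lambda=-1$ this is automatic.

For $\lambda=1$ we have $|m|\le1$ in the upper half-plane. By (18), the functions $e^{i\theta}A_t$ form a precompact subset of $L^2(0,L)$. By Montel's theorem and (17), any limit point as $t\to\infty$ comes from a holomorphic $m_\infty$ with $|m_\infty|\le1$ that is not a unimodular constant. Indeed $|m_\infty|\le\frac12$ on $D^+\cap\{|k|\ge2\}$.

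Plancherel's theorem then gives $\|T_Lg\|<\|g\|$ for $g\ne0$. Since $T_L$ is compact, $\|T_L\|<1$ at every limit point. By precompactness, $\|T_x\|\le\|T_L\|\le1-c$ for all large $t$.

### Conclusion

In both cases, (18) yields
$$\|q(\cdot,t)-e^{-ij\beta}q(\cdot,t+j\tau)\|_{L^r(0,L)}\lesssim t^{-3/2}.$$
So $q^*(\cdot,t)=\lim_{j\to\infty}e^{-ij\beta}q(\cdot,t+j\tau)$ exists and satisfies the stated estimate. The convergence is strong enough to pass to the limit in the equation. The limit of $A_t$ is determined by $m^*$, so $q^*$ does not depend on $\phi$. ∎

## 7. Proof of Theorem 2

This section has its own notation. Write $\omega=-\xi^2-2\alpha^2$ with $\xi\ge\alpha$, and put
$$\delta=e^{-i\omega t}q_x(0,t)-i\xi\alpha,\qquad I=\int_0^T|\delta|^2dt,\qquad u=k+\tfrac\xi2,\qquad\varkappa=2(u-\xi).$$

Let $J(t,k)$ be the value at $x=0$ of the Jost solution asymptotic to $e^{ikx}(0,1)$, and set $\psi=e^{2ik^2t}e^{-i\omega t\sigma_3/2}J$. Then
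$$\dot\psi=\left[\varkappa\begin{pmatrix}-iu&\alpha\\ \alpha&iu\end{pmatrix}+\begin{pmatrix}0&i\delta\\-i\bar\delta&0\end{pmatrix}\right]\psi.$$
The ratio $m=\psi_1/\psi_2$ satisfies $|m|<1$ on the closed upper half-plane. It has an expansion in $1/u$ there, which is uniform for $t\le T$ and can be differentiated in $t$.

Let $X=\sqrt{u^2-\alpha^2}\sim u$ and $n=i(X-u)/\alpha$. Then $|n|\le1$ and $n+1/n=2iX/\alpha$. The function $W=\psi_2+n\psi_1$ does not vanish, and $\dot W=i\varkappa XW+i\delta n\psi_2-i\bar\delta\psi_1$. Hence
$$\mathcal L(u):=\log\frac{W(T)}{W(0)}-i\varkappa XT=\int_0^T\frac{i\delta n-i\bar\delta m}{1+nm}\,dt$$
is holomorphic in the upper half-plane and continuous up to $\mathbb R$.

**The sum rule.** The difference $y=m-n=O(u^{-2})$ satisfies
$$\dot y=-2i\varkappa Xy-\varkappa\alpha y^2+i\delta+i\bar\delta m^2.$$
So $y=\frac\delta{4u^2}(1+\frac\xi u)+O(u^{-4})$, and
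$$uX\mathcal L=i\alpha u\int_0^T\operatorname{Im}\delta\,dt-\frac{iI}4\Big(1+\frac\xi u\Big)+O_T(u^{-2}).$$
Cauchy's theorem on large half-discs gives

$$\int_{\mathbb R}\operatorname{Re}(uX\mathcal L)\,du=-\frac{\pi\xi}4\,I.\tag{21}$$

We bound the left side from below, with constants independent of $T$.

**The range $|u|>\alpha$.** Here $uX>0$ and $n$ is imaginary. The quantity
$$|W|^2-|\psi_1-n\psi_2|^2=(1-|n|^2)(|\psi_2|^2-|\psi_1|^2)$$
is positive and conserved. Therefore
$$\operatorname{Re}\mathcal L\ge\tfrac12\log(1-|\varrho|^2),\qquad\varrho=\frac{m-n}{1+nm}\Big|_{t=0}.$$
The lower bound is $O(u^{-4})$ at infinity and has only logarithmic singularities at $\pm\alpha$. So this range contributes at least $-C$ to (21).

**The range $|u|<\alpha$.** Here $\varkappa<0$ and
$$\operatorname{Re}(uX\mathcal L)=-u\sqrt{\alpha^2-u^2}\,\big[\arg W\big]_0^T.$$
Let $\theta=\arg(\psi_2+\bar\psi_1)$. Both $\theta$ and $\arg W$ stay within $\pi/2$ of $\arg\psi_2$. The equation for $\psi$ gives
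$$\dot\theta=\varkappa(u-\alpha\sin2\theta)+e,\qquad|e|\le|\delta|.$$
Multiply by $u-\alpha\sin2\theta$ and complete the square:
$$\frac d{dt}\Big(u\theta+\frac\alpha2\cos2\theta\Big)\le\frac{|\delta|^2}{4|\varkappa|}=\frac{|\delta|^2}{8(\xi-u)}.$$
So this range contributes at least
$$-C-\frac I8\int_{-\alpha}^\alpha\frac{\sqrt{\alpha^2-u^2}}{\xi-u}\,du=-C-\frac{\pi I}8\big(\xi-\sqrt{\xi^2-\alpha^2}\big)\ge-C-\frac{\pi\xi}8I.$$

Inserting both bounds in (21) gives $\frac{\pi\xi}4I\le2C+\frac{\pi\xi}8I$. Hence $I$ is bounded independently of $T$. ∎
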